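\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=\arabic*., ref=\arabic*}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{A short construction of finite covers with optimal diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Cai and Luo that the finite covers of any closed hyperbolic surface include a sequence whose diameter is asymptotic to $\log g$, where $g$ is the genus. The proof also bounds the error by $O(\log\log g)$.
\end{abstract}

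\maketitle

\section{Introduction}

All surfaces in this paper are connected and orientable, and $g(S)$ is the genus of $S$. A closed hyperbolic surface $S$ has area $4\pi(g(S)-1)$. It is the image of a hyperbolic disc of radius $\diam(S)$, which has area $2\pi(\cosh\diam(S)-1)$. Hence
\begin{equation}\label{lower}
\diam(S)\geq\log g(S).
\end{equation}

\begin{definition}
Closed hyperbolic surfaces $S_k$ with $g(S_k)\to\infty$ have \emph{asymptotically optimal diameter} if $\diam(S_k)/\log g(S_k)\to1$.
\end{definition}

The existence of such surfaces, in all genera, is due to Budzinski--Curien--Petri \cite{BCP}, and Mathien--Petri \cite{MP} sharpened their upper bound to $\log g+25\log\log g+O(1)$. Cai--Luo \cite[Theorem 1]{CL} proved that a sequence with asymptotically optimal diameter can be found among the covers of any prescribed surface. Their proof combines the good pants decompositions from Kahn--Markovi\'c's solution of the Ehrenpreis conjecture \cite{KM}, a growth estimate for trees of pants, and a two-phase peeling process. We prove their theorem without any of these tools, and with an error term. The only hyperbolic geometry we need is the area of a disc.

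\begin{theorem}\label{main}
For each closed hyperbolic surface $S$ there are a constant $C$ and finite covers $S_k\to S$ such that $g(S_k)\to\infty$ and
\[
\diam(S_k)\leq\log g(S_k)+C\log\log g(S_k).
\]
In particular, the $S_k$ have asymptotically optimal diameter.
\end{theorem}

Together with \eqref{lower}, this also recovers \cite[Theorem 2]{CL}.

\begin{theorem}
The infimum of $\diam(X)/\log g(X)$, as $X$ ranges over the commensurability class of a closed hyperbolic surface, equals $1$.
\end{theorem}

\subsection{Attributions}
Bounding a diameter by making two neighborhoods of size about $\sqrt{n\log n}$ meet is an idea of Bollob\'as--Fernandez de la Vega \cite{BF}, and it also underlies \cite{BCP,CL,MP}. Dona--Sabatini \cite{DS} likewise hold back a few random generators to finish a diameter bound for Schreier graphs. Lemma \ref{ore} is a theorem of Ore \cite{O}, and its use for extending covers of surfaces is standard; see \cite{EKS,DR}. Lemma \ref{fix} is the exposure argument of Broder--Shamir \cite{BS}; see also \cite[Appendix A]{EJ}. Proofs of both lemmas are included.

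\section{Constructing covers of small diameter}

Here we deduce Theorem \ref{main} from Proposition \ref{free} and the Permutation Theorem. These are proved in Sections \ref{sec-loops} and \ref{sec-perm}, respectively. The construction rests on two observations.
\begin{enumerate}
\item A loop of length $k$ visits only $O(k)$ sheets of a cover. In a cover with a few more sheets, it therefore has a lift that misses two chosen handles. One of these handles can absorb the surface relation, so loops that miss both can be treated as words in a free group.
\item The other handle carries two permutations that we may choose last. They turn a first moment estimate, valid at half of the points, into a bound for all pairs of points.
\end{enumerate}

\subsection{An intermediate cover}\label{sec-Y}
Replacing $S$ by a triple cover if necessary, assume that $h=g(S)\geq4$. Give $S$ a cell structure with one vertex $o$, edges $a_1,b_1,\dots,a_h,b_h$, and one face attached along $[a_1,b_1]\cdots[a_h,b_h]$, where $[a,b]=aba^{-1}b^{-1}$. From now on $k$ is a sufficiently large integer, and constants depend only on $S$ and this cell structure.

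For a path $\gamma$ in $S$ or in a cover of $S$, let $\|\gamma\|$ be the length of the geodesic homotopic to $\gamma$ relative to its endpoints. This quantity is subadditive and is preserved by lifting. Put $D=\diam(S)$ and
\[
B_R=\{\gamma\in\pi_1(S,o):\|\gamma\|\leq R\}.
\]
In the universal cover, the discs of radius $D$ about the points $\gamma\tilde o$ with $\gamma\in B_k$ cover the disc of radius $k-D$ about $\tilde o$. Comparing areas gives
\begin{equation}\label{count}
\#B_k\geq c\,e^k
\end{equation}
for a constant $c>0$. Next, cut a geodesic loop in $B_k$ into $k$ equal pieces, and join each division point to $o$ by a path of length at most $D$. This writes the loop as a product of $k$ elements of the finite set $B_{2D+1}$. So there is an integer $K\geq1$, independent of $k$, such that every element of $B_k$ is a word of at most $Kk$ letters in the $a_i^{\pm1},b_i^{\pm1}$.

Set $m=2Kk+1$. Let $\pi_1(S,o)$ act on $\Z/m$ on the right by
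\[
y\cdot a_3=y+1,\qquad y\cdot a_4=2y,
\]
with all other generators acting trivially. These maps are bijections because $m$ is odd, and the relation holds because every $b_i$ acts trivially. The action is transitive, so it defines a cover $Y\to S$ of degree $m$. We lift the cell structure to $Y$; its vertex set is $\Z/m$.

The binary expansion of $y\in\{0,\dots,m-1\}$ gives a path $p_y$ from $0$ to $y$ made of $O(\log k)$ edges, each a lift of $a_3$ or $a_4$. In particular,
\begin{equation}\label{short}
\|p_y\|=O(\log k)\qquad\text{and}\qquad\diam(Y)=O(\log k).
\end{equation}

\begin{definition}[Reserved edges]
The lifts of $a_1,b_1,a_2,b_2$ at the vertex $0$ of $Y$ are loops. We denote them by $\alpha,\beta,\sigma,\tau$, in this order, and call these four edges \emph{reserved}.
\end{definition}

\subsection{Covers from permutations}
The symmetric group $\Sym(n)$ acts on $[n]=\{1,\dots,n\}$ on the right. A homomorphism $\rho:\pi_1(Y,0)\to\Sym(n)$ determines a covering space of $Y$ whose fiber over $0$ is $[n]$, and in which the lift of a loop $\lambda$ starting at $x$ ends at $x\rho(\lambda)$. Our first statement says that $\rho$ can be prescribed with great freedom on many short loops.

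\begin{proposition}\label{free}
Let $N=\lceil e^k/k^3\rceil$ and $\ell=4hm^2$. There exist
\begin{itemize}
\item classes $\lambda_1,\dots,\lambda_N\in\pi_1(Y,0)$ with $\|\lambda_i\|\leq k+O(\log k)$, and
\item distinct elements $w_1,\dots,w_N$ of word length at most $\ell$ in a free group $F$ with a given finite basis,
\end{itemize}
with the following property. For every $n$, every homomorphism $\phi:F\to\Sym(n)$ and all $s,t\in\Sym(n)$, some homomorphism $\rho:\pi_1(Y,0)\to\Sym(n)$ satisfies
\[
\rho(\sigma)=s,\qquad\rho(\tau)=t,\qquad\rho(\lambda_i)=\phi(w_i)\quad(1\leq i\leq N).
\]
\end{proposition}

The second statement supplies $\phi$, $s$ and $t$. It involves no geometry.

\begin{theorem}[Permutation Theorem]\label{perm}
Let $n,N,\ell$ be positive integers with
\[
n\geq8\ell^2N\qquad\text{and}\qquad N^2>8n\log n.
\]
Let $w_1,\dots,w_N$ be distinct elements of word length at most $\ell$ in a free group $F$ with a given finite basis. Then there are a homomorphism $\phi:F\to\Sym(n)$ and $s,t\in\Sym(n)$ such that, for all $x,x'\in[n]$,
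\begin{equation}\label{meet}
x\,s^{\epsilon}\phi(w_i)\,t=x's^{\epsilon'}\phi(w_j)
\end{equation}
for some indices $i,j$ and some $\epsilon,\epsilon'\in\{0,1\}$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
Take $N$, $\ell$, the $\lambda_i$ and the $w_i$ from Proposition \ref{free}, and set $n=\lfloor e^{2k}/k^8\rfloor$. Since $\ell=O(k^2)$, for large $k$ we have
\[
8\ell^2N=O(ke^k)\leq n\qquad\text{and}\qquad N^2/n\geq k^2>16k\geq8\log n.
\]
Theorem \ref{perm} now gives $\phi,s,t$, and Proposition \ref{free} gives $\rho$. Let $S_k\to Y$ be the covering space determined by $\rho$.

Let $x,x'$ be any two points of the fiber over $0$. By \eqref{meet}, some loop
\[
\sigma^{\epsilon}\lambda_i\,\tau\,\lambda_j^{-1}\sigma^{-\epsilon'}
\]
lifts to a path from $x$ to $x'$. Hence $S_k$ is connected. Since $\|\sigma\|$ and $\|\tau\|$ are constants, we also get $d(x,x')\leq2k+O(\log k)$. By \eqref{short}, every point of $S_k$ is within $O(\log k)$ of this fiber, so
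\[
\diam(S_k)\leq2k+O(\log k).
\]
On the other hand $g(S_k)-1=mn(h-1)$, which gives
\[
\log g(S_k)=2k+O(\log k),\qquad\log\log g(S_k)=\log k+O(1).
\]
These estimates yield the stated inequality. Asymptotic optimality then follows from \eqref{lower}.\qed

\section{Short loops in the intermediate cover}\label{sec-loops}

To prove Proposition \ref{free}, we first find many short loops that avoid the reserved edges. We then choose $\rho(\alpha)$ and $\rho(\beta)$ so that the relation of $\pi_1(Y,0)$ holds.

\subsection{Avoiding the reserved edges}

\begin{lemma}\label{avoid}
There are distinct classes $\lambda_1,\dots,\lambda_N\in\pi_1(Y,0)$ with $\|\lambda_i\|\leq k+O(\log k)$, each represented by a loop of at most $m$ edges, none of which is reserved.
\end{lemma}

\begin{proof}
Write $\gamma\in B_k$ as a word of at most $Kk$ letters. Counting the empty prefix, this word has at most $Kk+1<m$ prefixes, and each prefix sends exactly one element of $\Z/m$ to $0$. So there is a vertex $y$ such that the lift $q$ of the word starting at $y$ never visits $0$. Let $y'$ be the endpoint of $q$, and put
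\[
\lambda=p_y\,q\,p_{y'}^{-1}.
\]
This loop contains no reserved edge, and it has at most $Kk+O(\log k)\leq m$ edges. Since $\|q\|=\|\gamma\|$, estimate \eqref{short} gives $\|\lambda\|\leq k+O(\log k)$.

We can recover $\gamma$ from $y$, $y'$ and the class of $\lambda$, by projecting $p_y^{-1}\lambda p_{y'}$ to $S$. By \eqref{count}, we have therefore produced at least $c\,e^k/m^2\geq N$ distinct classes.
\end{proof}

\subsection{Commutators}

\begin{lemma}[Ore]\label{ore}
Every even permutation $\pi\in\Sym(n)$ equals $[u,v]$ for some $u,v\in\Sym(n)$.
\end{lemma}

\begin{proof}
Identify a cycle of $\pi$ with $z\mapsto z+1$ on $\Z/r$. For either $d\in\{0,1\}$, this map is the reflection $z\mapsto d-z$ followed by the reflection $z\mapsto d+1-z$. If $r$ is odd, each reflection has one fixed point. If $r$ is even, their numbers of fixed points are $(2,0)$ for $d=0$ and $(0,2)$ for $d=1$.

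Since $\pi$ is even, it has an even number of cycles of even length. Take $d=1$ on half of these, and $d=0$ on all other cycles. Then $\pi=uu'$, where $u$ and $u'$ square to the identity and have equally many fixed points. They are thus conjugate, so $u'=vu^{-1}v^{-1}$ for some $v$.
\end{proof}

\subsection{Proof of Proposition \ref{free}}
The surface $Y$ has $m$ faces, each a $4h$-gon. The boundary of one face $Q$ begins with $[\alpha,\beta][\sigma,\tau]$, so each reserved edge has $Q$ on both of its sides. Choose a spanning tree of the dual graph, and call the $m-1$ edges of $Y$ that it crosses \emph{erased}. An erased edge lies between two different faces, so it is not reserved. Let $E$ be the set of edges that are neither erased nor reserved, and let $G$ be the graph formed by $E$ and the reserved edges.

Gluing the $m$ faces along the erased edges produces a single polygon $P$ with at most $4hm$ sides, in which the erased edges are diagonals. The surface $Y$ is obtained from $G$ by attaching $P$ along
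\begin{equation}\label{relation}
[\alpha,\beta][\sigma,\tau]\,\omega,
\end{equation}
where $\omega$ is a loop at $0$ that runs exactly twice over each edge of $E$, and over no other edge.

The eight reserved sides of $P$ are consecutive sides of $Q$, so no diagonal ends at one of the seven corners between them. Both endpoints of each diagonal therefore lie on the closed arc of $\partial P$ that reads $\omega$. As $P$ is a disc, each erased edge is homotopic in $Y$, relative to its endpoints, to a subpath of $\omega$ or of $\omega^{-1}$.

Make these substitutions in the loops of Lemma \ref{avoid}. Each $\lambda_i$ is then represented by a loop of at most $m\cdot4hm=\ell$ edges, all in $E$. Let $F$ be the free group with basis $E$, and let $w_i\in F$ be the element spelled by this loop. Cancelling a letter against its inverse is a homotopy of the loop, so $w_i=w_j$ would imply $\lambda_i=\lambda_j$. Thus the $w_i$ are distinct.

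Now let $\phi,s,t$ be given, and regard $\omega$ as an element of $F$. The permutation $\phi(\omega)$ is even, because each edge of $E$ occurs twice in $\omega$. By Lemma \ref{ore}, there are $u,v\in\Sym(n)$ with
\[
[u,v]=\big([s,t]\,\phi(\omega)\big)^{-1}.
\]
Label $\alpha,\beta,\sigma,\tau$ by $u,v,s,t$, and label each $f\in E$ by $\phi(f)$. Multiplying labels along edge loops, with inverses for edges traversed backwards, defines a homomorphism $\pi_1(G,0)\to\Sym(n)$. It kills \eqref{relation}, so by van Kampen's theorem it descends to a homomorphism $\rho$ on $\pi_1(Y,0)$. By construction $\rho(\sigma)=s$, $\rho(\tau)=t$ and $\rho(\lambda_i)=\phi(w_i)$.\qed

\section{Random actions of a free group}\label{sec-perm}

It remains to prove the Permutation Theorem, whose notation and hypotheses we keep. By a \emph{random homomorphism} $\phi:F\to\Sym(n)$ we mean one that sends the basis elements to independent uniform permutations.

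\subsection{Fixed points of a word}

\begin{lemma}\label{fix}
Let $w\in F$ be a nontrivial element of word length $r$, and let $x\in[n]$. For a random homomorphism $\phi$,
\[
\PP\big(x\phi(w)=x\big)\leq r^2/n.
\]
\end{lemma}

\begin{proof}
Write $w=f_1\cdots f_r$ as a reduced word, and put $x_0=x$ and $x_i=x_{i-1}\phi(f_i)$. Condition on the values of $x_0,\dots,x_{i-1}$, and suppose that they are distinct. This prescribes $\phi(f_i)$ at $j$ points, where $j$ is the number of earlier letters equal to $f_i^{\pm1}$. All $j$ prescribed values lie in $\{x_0,\dots,x_{i-1}\}$.

The value at $x_{i-1}$ is not prescribed, because $x_{i-1}$ has not been visited before and the word is reduced. So $x_i$ is uniform on the $n-j$ unused values, and it belongs to $\{x_0,\dots,x_{i-1}\}$ with probability
\[
\frac{i-j}{n-j}\leq\frac in.
\]
If $x_r=x_0$, then a first repetition occurs at some step $i\leq r$. This has probability at most $\sum_{i=1}^r i/n\leq r^2/n$.
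\end{proof}

\subsection{Good points}

\begin{definition}
Given $\phi$, put $U(x)=\{x\phi(w_i):1\leq i\leq N\}$. A point $x\in[n]$ is \emph{good} if $\#U(x)\geq N/2$, and \emph{bad} otherwise.
\end{definition}

\begin{lemma}\label{half}
For some $\phi$, at most $n/2$ points are bad.
\end{lemma}

\begin{proof}
Take $\phi$ random, and let $Z_x$ count the pairs $i<j$ with $x\phi(w_i)=x\phi(w_j)$. Each $w_iw_j^{-1}$ is nontrivial and has length at most $2\ell$. Lemma \ref{fix} and the hypothesis $n\geq8\ell^2N$ give
\[
\EE Z_x\leq\frac{N^2}{2}\cdot\frac{4\ell^2}{n}\leq\frac N4.
\]
Since $\#U(x)\geq N-Z_x$, a bad point has $Z_x>N/2$. By Markov's inequality, each point is bad with probability at most $1/2$. So the expected number of bad points is at most $n/2$.
\end{proof}

\subsection{Proof of Theorem \ref{perm}}
Fix $\phi$ as in Lemma \ref{half}. There are at least as many good points as bad ones, so some permutation $s$ sends every bad point to a good point.

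Let $t\in\Sym(n)$ be uniformly random, and let $z,z'$ be good points, possibly equal. Reveal the images under $t$ of the points of $U(z)$ one at a time. As long as none has landed in $U(z')$, the next one does so with probability at least $\#U(z')/n\geq N/(2n)$. Using the hypothesis $N^2>8n\log n$, we obtain
\[
\PP\big(U(z)t\cap U(z')=\emptyset\big)\leq\Big(1-\frac N{2n}\Big)^{N/2}\leq e^{-N^2/(4n)}<n^{-2}.
\]
There are at most $n^2$ ordered pairs $(z,z')$. So we can fix $t$ such that $U(z)t$ meets $U(z')$ for all good $z$ and $z'$.

Finally, given $x,x'\in[n]$, choose $\epsilon,\epsilon'\in\{0,1\}$ such that $z=xs^{\epsilon}$ and $z'=x's^{\epsilon'}$ are good. A point of $U(z)t\cap U(z')$ gives \eqref{meet}.\qed

\end{document}
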